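\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ebar}{\overline{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Twins near the Tur\'an threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from first principles, of the theorem of Tyomkyn and Uzzell that a large maximal $K_{r+1}$-free graph with at least $ex(n,K_{r+1})-cn\log n$ edges, where $c=c(r)>0$, has two vertices with the same neighbourhood. The method also bounds the number of distinct neighbourhoods, and determines the best constant~$c$ for triangle-free graphs.
\end{abstract}

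\maketitle

\section{Introduction}\label{se:intro}

Write $t_{n,r}$ for the size of the balanced complete $r$-partite graph~$T_{n,r}$ of order~$n$. By Tur\'an's theorem, no $K_{r+1}$-free graph of order~$n$ has more than $t_{n,r}$ edges, and stability theorems describe the graphs that come close to this bound. One can say particularly much if the graph is \emph{$(r+1)$-saturated}, meaning that it is $K_{r+1}$-free and ceases to be so whenever an edge is added.

Two vertices are \emph{twins} if they have the same neighbourhood; the equivalence classes of this relation are the \emph{twin classes}. The Tur\'an graph has only $r$ twin classes. The main result of Tyomkyn and Uzzell~\cite[Theorem~1.3]{TU} says that some of this symmetry survives well below the Tur\'an threshold. (Logarithms are to base~$2$ unless another base is shown.)

\begin{theorem}\label{thm:main}
Given $r\geq 2$, there is a $c>0$ for which the following holds when $n$ is large enough. If $G$ is an $(r+1)$-saturated graph of order~$n$ and $e(G)\geq t_{n,r}-cn\log n$, then some two vertices of~$G$ are twins.
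\end{theorem}

Constructions in~\cite{TU} show that $n\log n$ is the right order of magnitude. For later work on the structure of dense saturated graphs, see Popielarz, Sahasrabudhe and Snyder~\cite{PSS}; twin-free saturated graphs with few edges were studied by Calbet~\cite{Cal}.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It uses the Andr\'asfai--Erd\H{o}s--S\'os theorem to find $O(\log n)$ exceptional vertices whose removal leaves an $r$-partite graph. For $r\geq 3$, one colour class is then refined in up to $r-2$ rounds, by means of minimum vertex covers of auxiliary hypergraphs of decreasing uniformity. Finally, non-edges are counted using matchings in these hypergraphs.

We keep the plan of~\cite{TU}, which is to show that a large twin-free independent set forces many non-edges. Our observation is that this is true of \emph{every} twin-free independent set in \emph{every} saturated graph, and that in this generality it follows by an induction of a few lines. It then suffices to find one suitable independent set, and the greedy algorithm provides it. The proof needs no exceptional vertices, hypergraphs or outside theorems, and treats all $r\geq 2$ at once.

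The same induction yields two further results. The first concerns saturated graphs of any size.

\begin{theorem}\label{thm:classes}
Given $r\geq 2$, there is a constant~$C$ such that if an $(r+1)$-saturated graph has $n$~vertices, $t_{n,r}-t$ edges and $q$ twin classes, then $q\log q\leq C(t+1)$.
\end{theorem}

In particular, if $t\leq \delta n\log n$, where $\delta=\delta(r,\varepsilon)>0$ is small and $n$ is large, then $q\leq\varepsilon n$. Thus all but at most $\varepsilon n$ vertices have twins, which is~\cite[Corollary~3.10]{TU}.

The second result settles the case $r=2$ of~\cite[Problem~3.12]{TU}, which asks for the supremum of the admissible constants in Theorem~\ref{thm:main}. It was shown there that for $r=2$ the answer lies between $1/10$ and~$1$.

\begin{theorem}\label{thm:triangle}
For $r=2$, Theorem~\ref{thm:main} holds with every $c<1$.
\end{theorem}

Section~\ref{se:proof} contains the whole proof of Theorem~\ref{thm:main}. Theorems \ref{thm:classes} and~\ref{thm:triangle}, which are not needed for it, are proved in Section~\ref{se:further}.

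\section{A short proof of Theorem~\ref{thm:main}}\label{se:proof}

For disjoint vertex sets $U$ and~$S$, let $\ebar(U,S)$ denote the number of non-adjacent pairs with one vertex in each set. We use the convention $0\log_r 0=0$.

The following lemma is the key step. Its proof adapts the classical branching argument by which an $r$-uniform hypergraph has at most $r^k$ minimal transversals of size at most~$k$. That argument goes back to Erd\H{o}s and Lov\'asz~\cite{EL} and Gy\'arf\'as~\cite{Gy}; see also Tuza~\cite{Tuza}. The resulting inequality is the familiar lower bound for the total length of an $r$-ary prefix code.

\begin{lemma}\label{le:branch}
Let $G$ be $(r+1)$-saturated and let $U$,~$S\subseteq V(G)$ be disjoint. If the neighbourhoods of the vertices of~$U$ are pairwise distinct subsets of~$S$, then
\[
\ebar(U,S)\geq \abs{U}\log_r\abs{U}.
\]
\end{lemma}

\begin{proof}
We use induction on~$\abs{S}$. Suppose first that $S$ contains no $r$-clique; this covers the case $S=\emptyset$. Joining a vertex $u\in U$ to all of~$S$ then creates no~$K_{r+1}$, so $N(u)=S$ by saturation. Hence $\abs{U}\leq 1$, and there is nothing to prove.

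Otherwise, let $\{x_1,\dots,x_r\}\subseteq S$ be a clique. No vertex is adjacent to all of it, so we can split $U$ into sets $U_1,\dots,U_r$ such that $x_i$ has no neighbour in~$U_i$. The induction hypothesis applies to $U_i$ and $S\setminus\{x_i\}$. Since $x\log_r x$ is convex, we obtain
\[
\ebar(U,S)=\sum_{i=1}^r\Bigl(\abs{U_i}+\ebar\bigl(U_i,S\setminus\{x_i\}\bigr)\Bigr)
\geq \abs{U}+\sum_{i=1}^r\abs{U_i}\log_r\abs{U_i}
\geq \abs{U}+\abs{U}\log_r\frac{\abs{U}}{r},
\]
and the right hand side equals $\abs{U}\log_r\abs{U}$.
\end{proof}

Next we find a set to which the lemma can be applied. Consider a graph~$G$ of order~$n$ whose vertex set~$V$ is partitioned into classes $V_1,\dots,V_r$, possibly empty. Let $a$ be the number of \emph{internal edges}, that is, edges inside a class, and let $b$ be the number of \emph{missing edges}, that is, non-adjacent pairs from different classes. Put
\[
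\sigma:=\sum_{i=1}^r\Bigl(\abs{V_i}-\frac nr\Bigr)^2
\qquad\text{and}\qquad
D:=\Bigl(1-\frac1r\Bigr)n^2-2e(G).
\]
As $2e(G)=n^2-\sum_i\abs{V_i}^2+2a-2b$ and $\sum_i\abs{V_i}^2=n^2/r+\sigma$, we have
\begin{equation}\label{eq:count}
D=\sigma+2b-2a.
\end{equation}
For $T_{n,r}$ this gives $D=\sigma\leq r$, and so for every~$G$,
\begin{equation}\label{eq:D}
D\leq 2\bigl(t_{n,r}-e(G)\bigr)+r.
\end{equation}

The next lemma is F\"uredi's analysis~\cite{Fur} of the degree majorisation algorithm of Erd\H{o}s~\cite{Erd}. We include the proof, which is brief.

\begin{lemma}\label{le:greedy}
If $G$ is $K_{r+1}$-free, then the partition can be chosen so that $V_r$ is independent and $2a\leq b$. By~\eqref{eq:count}, it then satisfies $\sigma+b\leq D$.
\end{lemma}

\begin{proof}
Start with the whole of~$G$. For $i=1,\dots,r-1$, pick a vertex~$v_i$ of maximum degree in the remaining graph, let $V_i$ consist of the remaining vertices not adjacent to~$v_i$ (including $v_i$ itself), and delete~$V_i$. If no vertices remain, put $V_i=\emptyset$. Let $V_r$ be what is left at the end. Any vertex of~$V_r$ is adjacent to all of the clique $\{v_1,\dots,v_{r-1}\}$, so $V_r$ is independent.

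For $i<r$, the choice of~$v_i$ ensures that a vertex of~$V_i$ has at most $\abs{V_{i+1}\cup\dots\cup V_r}$ neighbours in $V_i\cup\dots\cup V_r$. Thus every vertex has at most as many neighbours in its own class as it has non-neighbours in later classes. Summing over all vertices gives $2a\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<c<1/(2r\log r)$ and take the partition given by Lemma~\ref{le:greedy}. By~\eqref{eq:D},
\[
\sigma+b\leq 2cn\log n+r.
\]
In particular $\sigma=o(n^2)$, so $\abs{V_r}=(1+o(1))n/r$. If $G$ has no twins, then Lemma~\ref{le:branch} applies with $U=V_r$ and $S=V\setminus V_r$, and gives
\[
b\geq \abs{V_r}\log_r\abs{V_r}=(1+o(1))\frac{n\log n}{r\log r}.
\]
For large~$n$ these two bounds contradict each other.
\end{proof}

\begin{remark}
For $r\geq 3$, Tyomkyn and Uzzell~\cite[Remark~3.13]{TU} note that their argument allows any $c<1/(2r(r-2))$. The bound $1/(2r\log r)$ obtained above is smaller than this for $r=3$, the same for $r=4$ and larger for all $r\geq 5$.
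\end{remark}

\section{Twin classes in saturated graphs}\label{se:further}

In this section we apply Lemma~\ref{le:branch} to all of the partition classes instead of just one. We retain the notation of Section~\ref{se:proof}.

\subsection{The number of twin classes}

The classes $V_1,\dots,V_{r-1}$ in Lemma~\ref{le:greedy} need not be independent. We repair this by passing to common neighbourhoods of the vertices of a well-chosen $r$-clique; a similar clique is used in~\cite[Lemma~2.5]{BCLLP}.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
By~\eqref{eq:D}, it is enough to show that $q\log q=O_r(D+1)$. Since $q\log q\leq n^2$, we may assume that $D<n^2/(16r^3)$. Take the partition given by Lemma~\ref{le:greedy}. As $\sigma\leq D$, every class has more than $n/(2r)$ vertices.

Put $k:=4rD/n$, so that $rk<n/(4r)$, and call a vertex \emph{good} if it lies in at most $k$ missing edges. As $b\leq D$, at most $n/(4r)$ vertices of any one class fail to be good, so every class has more than $rk$ good vertices. We can therefore greedily choose pairwise adjacent good vertices $y_1\in V_1,\dots,y_r\in V_r$.

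Let $F$ be the set of vertices that form a missing edge with some~$y_j$. Then $n\abs{F}\leq nrk=4r^2D$. Each set $I_i:=V_i\setminus F$ lies in the common neighbourhood of the $(r-1)$-clique $\{y_j:j\neq i\}$, and so is independent. Let $U_i\subseteq I_i$ contain one vertex from each twin class that meets~$I_i$. A non-adjacent pair between $U_i$ and $V\setminus I_i$ is a missing edge or has an end in~$F$, so Lemma~\ref{le:branch} gives
\[
\abs{U_i}\log_r\abs{U_i}\leq\ebar(U_i,V\setminus I_i)\leq b+n\abs{F}\leq(4r^2+1)D.
\]
Also, $\abs{F}\log_r\abs{F}\leq n\abs{F}\leq 4r^2D$. Hence the largest of the numbers $\abs{F},\abs{U_1},\dots,\abs{U_r}$, call it~$p$, satisfies $p\log p=O_r(D)$. Every twin class meets one of these $r+1$ sets, so $q\leq(r+1)p$, and the result follows.
\end{proof}

\subsection{Triangle-free graphs}

For $r=2$, the proof in Section~\ref{se:proof} allows any $c<1/4$. We gain one factor of~$2$ by using both classes, and another by showing that internal edges are rare.

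\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Fix $0<c<1$, and suppose that $G$ is $3$-saturated, has no twins and satisfies $e(G)\geq t_{n,2}-cn\log n$. Then $D\leq 2cn\log n+2$. Choose a partition $V=V_1\cup V_2$ that minimises~$a$. Comparison with the partition of Lemma~\ref{le:greedy} shows that $2a\leq D$, so $\sigma+2b\leq 2D$ by~\eqref{eq:count}. Thus $b=O(n\log n)$ and $\abs{V_i}=(1/2+o(1))n$.

We claim that $a=o(n)$. Given an internal edge, every vertex of the other class is non-adjacent to one of its ends. A maximal matching of internal edges therefore has $O(b/n)=O(\log n)$ vertices, and these vertices meet all internal edges. Moreover, a vertex with $d$ neighbours in its own class has at least~$d$ in the other, by the minimality of~$a$. Its neighbourhood is independent, so $d^2\leq b$. Hence $a=O(\sqrt b\log n)=o(n)$, as claimed.

Let $U_i$ be the set of vertices of~$V_i$ that lie in no internal edge, so that $\abs{U_i}=(1/2+o(1))n$. A vertex of~$U_1$ and a vertex of~$U_2$ have no common neighbour, so by saturation they are adjacent. Consequently, no missing edge is counted by both $\ebar(U_1,V_2)$ and $\ebar(U_2,V_1)$, and Lemma~\ref{le:branch} gives
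\[
b\geq\ebar(U_1,V_2)+\ebar(U_2,V_1)\geq(1+o(1))n\log n.
\]
By~\eqref{eq:count}, $D\geq 2b-2a\geq(2+o(1))n\log n$, which is impossible for large~$n$.
\end{proof}

\begin{remark}
For infinitely many~$n$, Tyomkyn and Uzzell~\cite[Example~3.9]{TU} construct twin-free $3$-saturated graphs with at least $t_{n,2}-(1+o(1))n\log n$ edges. So for $r=2$ the supremum of the admissible constants is exactly~$1$. We have not determined the supremum for any $r\geq 3$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BCLLP}
J.~Balogh, F.~C. Clemen, M.~Lavrov, B.~Lidick\'y and F.~Pfender, \emph{Making $K_{r+1}$-free graphs $r$-partite}, Combin. Probab. Comput. \textbf{30} (2021), 609--618; arXiv:1910.00028.

\bibitem{Cal}
A.~Calbet, \emph{Twin-free $K_r$-saturated graphs and maximally independent sets in $K_3$-free graphs}, arXiv:2411.19267.

\bibitem{Erd}
P.~Erd\H{o}s, \emph{On the graph theorem of Tur\'an} (in Hungarian), Mat. Lapok \textbf{21} (1970), 249--251.

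\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai, vol.~10, North-Holland, 1975, pp.~609--627.

\bibitem{Fur}
Z.~F\"uredi, \emph{A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity}, J. Combin. Theory Ser.~B \textbf{115} (2015), 66--71; arXiv:1501.03129.

\bibitem{Gy}
A.~Gy\'arf\'as, \emph{Partition covers and blocking sets in hypergraphs} (in Hungarian), MTA SZTAKI Tanulm\'anyok \textbf{71}, Budapest, 1977.

\bibitem{PSS}
K.~Popielarz, J.~Sahasrabudhe and R.~Snyder, \emph{A stability theorem for maximal $K_{r+1}$-free graphs}, J. Combin. Theory Ser.~B \textbf{132} (2018), 236--257; arXiv:1608.04675.

\bibitem{Tuza}
Zs.~Tuza, \emph{Inequalities for minimal covering sets in set systems of given rank}, Discrete Appl. Math. \textbf{51} (1994), 187--195.

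\bibitem{TU}
M.~Tyomkyn and A.~J. Uzzell, \emph{Strong Tur\'an stability}, Electron. J. Combin. \textbf{22} (2015), no.~3, Paper~3.9. Statement numbers refer to arXiv:1409.8665.

\end{thebibliography}

\end{document}
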